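\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\vsrc}{vsrc}
\DeclareMathOperator{\rvc}{rvc}
\DeclareMathOperator{\srvc}{srvc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathsf E}
\newcommand{\V}{\mathsf V}
\newcommand{\F}{\mathcal F}

\title{Rainbow Colouring is NP-complete\\ on Graphs of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rainbow connection number} of a connected graph is the least
number of edge colours with which every two vertices can be joined by a
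path that repeats no colour.  We prove that it is NP-complete to decide
whether this number equals the diameter, even on outerplanar graphs of
maximum degree three and pathwidth at most three.  The same graphs give
NP-completeness for the rainbow vertex connection number.  A second
reduction gives NP-completeness for the strong, the very strong and the
strong vertex variants on graphs of treewidth two and bounded pathwidth.
All five numbers are trivial to compute on trees, so each becomes hard
exactly at treewidth two.  This settles the open question of their
complexity on graphs of bounded treewidth, and with it their complexity
on planar graphs.  The reductions are from unary bin packing and from
set cover.
\end{abstract}

\section{Introduction}

\subsection{The problem and the known results}

A path in an edge-coloured graph is \emph{rainbow} when its edges have
distinct colours.  The \emph{rainbow connection number} $\rc(G)$ of a
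connected graph $G$ is the least number of colours in an edge colouring
under which every two vertices are joined by a rainbow path.  If the
path must be a shortest one, we get the \emph{strong} rainbow connection
number $\src(G)$.  Both are due to Chartrand, Johns, McKeon and Zhang
\cite{CJMZ}.  Colouring the vertices, and asking for distinct colours on
the inner vertices of the path, gives the numbers $\rvc(G)$ of
Krivelevich and Yuster \cite{KY} and $\srvc(G)$ of Li, Mao and Shi
\cite{LMS}.  The \emph{very strong} number $\vsrc(G)$ of Chandran, Das,
Issac and van Leeuwen \cite{CDIL} asks for an edge colouring in which
all shortest paths are rainbow.  In \textsc{Rainbow Colouring} we are
given $G$ and an integer $k$ and must decide whether $\rc(G)\le k$; each
variant has a decision problem of the same form.

All five problems are NP-complete on general graphs.  This is due to
Chakraborty, Fischer, Matsliah and Yuster \cite{CFMY} for $\rc$ and
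$\src$, to Chen, Li and Shi \cite{CLS} for $\rvc$, to Eiben, Ganian and
Lauri \cite{EGL} for $\srvc$, and to Chandran et al.\ \cite{CDIL} for
$\vsrc$.  These results hold for a fixed number of colours.  On graphs
of bounded treewidth, by contrast, every fixed number of colours gives a
polynomial problem \cite{EGL,CDIL}.

When $k$ is part of the input, algorithms are known on a few classes.
The numbers $\rc$, $\rvc$ and $\srvc$ can be computed in linear time on
graphs of bounded vertex cover number \cite{EGL}.  There are polynomial
algorithms for $\src$ on block graphs \cite{KL} and on cacti without
even cycles \cite{SMH}, for $\vsrc$ on all cacti \cite{CDIL}, and for
$\rvc$ on interval, block and permutation graphs \cite{HILLL,LLW}.

The case of bounded treewidth has stayed open.  Chandran et al.\
\cite{CDIL}, referring to Lauri's thesis \cite{Lauri}, call it a major
open question for $\rc$ and $\src$, and point out that it is open
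already for outerplanar graphs.  The closest hardness result that we
know is that of Heggernes, Issac, Lauri, Lima and van Leeuwen
\cite{HILLL}.  They prove NP-completeness for $\rvc$ on bipartite apex
graphs, which become planar when one vertex is deleted, and present this
as a first step on the open problem of rainbow colouring sparse graphs.
Checking whether a \emph{given} edge colouring joins all pairs by
rainbow paths is NP-complete on outerplanar graphs, by Uchizawa et al.\
\cite{UAISZ}.  That is a different problem, in which the colours encode
the instance, and its hardness does not imply that of finding an optimal
colouring.

\subsection{The main theorem}

We answer the question for all five numbers.

\begin{theorem}[main theorem]\label{thm:main}
Let the input be a connected graph $G$ and an integer $k$.
\begin{enumerate}
\item[\rm(i)] Deciding whether $\rc(G)\le k$, and deciding whether
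  $\rvc(G)\le k$, are NP-complete on outerplanar graphs of maximum
  degree three and pathwidth at most three.  This holds even for
  $k=\diam(G)$ and for $k=\diam(G)-1$, respectively.
\item[\rm(ii)] Deciding whether $\src(G)\le k$, whether
  $\vsrc(G)\le k$, and whether $\srvc(G)\le k$, are NP-complete on
  graphs of treewidth at most two and pathwidth at most ten.
\end{enumerate}
\end{theorem}

The proof is assembled in Section~\ref{sec:main}.  The theorem compares
with the known results as follows.
\begin{itemize}
\item \emph{Hardness begins at treewidth two.}  In a tree with at least
  three vertices, $\rc$, $\src$ and $\vsrc$ equal the number of edges,
  and $\rvc$ and $\srvc$ the number of vertices that are not leaves.
  Outerplanar graphs have treewidth at most two \cite{Bodlaender}.  So
  all five problems are polynomial at treewidth one and NP-complete at
  treewidth two.
\item \emph{Planar graphs.}  Graphs of treewidth two are planar, so all
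  five problems are NP-complete on planar graphs.  In particular no
  apex vertex, as in \cite{HILLL}, is needed for the hardness of $\rvc$.
\item \emph{The degree.}  A smaller degree bound in (i) would leave only
  paths and cycles.
\item \emph{The known algorithms do not extend.}  Unless
  $\mathrm P=\mathrm{NP}$, the algorithms of \cite{EGL,CDIL} for bounded
  treewidth cannot be made polynomial in the number of colours, and
  those of \cite{CDIL,SMH} for cacti cannot be extended to treewidth
  two.
\end{itemize}

\subsection{Overview of the reductions}

\emph{Routes as bins.}  The graph $G_I$ for part (i) is built from an
instance $I$ of bin packing with $m$ bins.  It contains a
\emph{selector}, a strip with exactly $m$ shortest paths between its
ends, and for each item a pendant path, its \emph{leg}, whose length is
proportional to the size of the item.  With only $\diam(G_I)$ colours,
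each leg must be reached along one of the $m$ shortest paths, so it must
use colours that this path misses.  Different legs have no colour in
common.  Hence the $m$ sets of missing colours are bins into which the
legs are packed (Lemma~\ref{lem:lower}).

\emph{The tail.}  Conversely, a packing must give rainbow paths between
all pairs of vertices.  A long path at the start of the selector raises
the diameter and so supplies many more colours.  We use each of them at
most once more, on edges that the paths from the tail do not need.
These edges provide the detours for all other pairs
(Lemmas~\ref{lem:edgecol} and~\ref{lem:vertexcol}).

\emph{Links.}  For part (ii), take a bipartite graph $H$ with a set of
marked edges, and replace each edge by a small gadget, a \emph{link},
with pendant leaves.  Up to a known additive term, the strong numbers of
the resulting graph equal the least number of classes of pairwise
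\emph{opposite} edges that partition the marked edges
(Theorem~\ref{thm:links}).  Opposition is the relation of Djokovi\'c and
Winkler \cite{Djokovic,Winkler}.  The links use the fact that an edge
may repeat the colour of a pendant edge attached at equal distance from
its two ends, as do the algorithms of \cite{KL,CDIL,SMH}.

\emph{Set cover by heights.}  We take for $H$ a rooted tree whose leaves
are identified.  There two edges are opposite when their heights have
the right sum, and a choice of heights encodes any set system
(Lemma~\ref{lem:cover}).  Recording incidences as coincidences between
distances, in separate branches of a graph of treewidth two, is a
technique that Benoit \cite{Benoit} uses for metric dimension.

\subsection{Open questions}

\begin{itemize}
\item \emph{Pathwidth two and cacti.}  Our graphs leave the complexity
  of $\rc$ undecided on graphs of pathwidth two and on cacti.
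\item \emph{Outerplanar graphs.}  We do not know whether the three
  strong variants are hard on outerplanar graphs.
\item \emph{Block graphs.}  Keranen and Lauri \cite{KL} conjecture that
  $\rc$ is NP-hard to compute on block graphs.  Shortest paths are
  unique in these graphs, so the selector is not available there.
\end{itemize}

\subsection{Organisation}

Section~\ref{sec:defs} fixes the notation.  Sections~\ref{sec:selector}
to~\ref{sec:upper} contain the reduction from bin packing, and
Sections~\ref{sec:links} and~\ref{sec:cover} the reduction from set
cover; either can be read without the other.  Sections~\ref{sec:tw}
and~\ref{sec:pw} bound the widths of the graphs, and
Section~\ref{sec:main} concludes.

\section{Definitions and distance tools}\label{sec:defs}

Graphs are finite and simple.  We write $[n]$ for $\{1,\dots,n\}$ and
$d$, or $d_G$, for distance.  A \emph{geodesic} is a shortest path
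between its ends.  Tree and path decompositions are as in
\cite{Bodlaender}.

\begin{definition}[the five numbers]\label{def:numbers}
Under an edge colouring, a path is \emph{rainbow} when its edges have
distinct colours; under a vertex colouring, when its inner vertices do.
For a connected graph $G$, the numbers $\rc(G)$, $\src(G)$ and
$\vsrc(G)$ are the least numbers of colours in an edge colouring such
that, respectively, every two vertices are joined by a rainbow path,
every two vertices are joined by a rainbow geodesic, and every geodesic
is rainbow.  The numbers $\rvc(G)$ and $\srvc(G)$ are defined like
$\rc(G)$ and $\src(G)$, with vertex colourings.
\end{definition}

Two vertices at distance $\diam(G)$ show that
\begin{equation}\label{eq:diam}
 \rc(G)\ge\diam(G),\qquad \rvc(G)\ge\diam(G)-1 .
\end{equation}

\begin{definition}[opposite and collinear edges]\label{def:opposite}
Let $e\ne e'$ be edges of a connected bipartite graph.  Name their ends
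$e=ab$ and $e'=a'b'$ so that $r:=d(a,a')$ is the least of the four
distances from an end of $e$ to an end of $e'$.  The edges are
\emph{collinear} when the largest of the four distances is $r+2$, and
\emph{opposite} otherwise.
\end{definition}

\begin{lemma}[the four distances]\label{lem:four}
With the names of Definition~\ref{def:opposite},
$d(a,b')=d(b,a')=r+1$.  Moreover $d(b,b')=r+2$ if the edges are
collinear, and $d(b,b')=r$ if they are opposite.
\end{lemma}

\begin{proof}
In a connected bipartite graph the distances from a vertex to the two
ends of an edge differ by exactly one.  As $r$ is least, this gives
$d(a,b')=d(b,a')=r+1$, and then $d(b,b')\in\{r,r+2\}$.
\end{proof}

For collinear edges we call $b$ and $b'$ the \emph{far ends}.

\section{The selector}\label{sec:selector}

In this section $m\ge2$ and $C\ge1$ are integers,
\[
 P:=C+5,\qquad L:=(m-1)P+2,
\]
and congruences are modulo $P$.

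\begin{definition}[selector, routes]\label{def:selector}
The \emph{selector} $S(m,C)$ has the vertices $x_0,\dots,x_L$ and
$y_1,\dots,y_L$; the index of a vertex is its \emph{depth}.  Its edges
are
\begin{itemize}
\item those of the two \emph{rails} $(x_0,\dots,x_L)$ and
  $(y_1,\dots,y_L)$;
\item the \emph{switches} $x_{t-1}y_t$, for $t\in[L]$ with $t\equiv1$;
\item the \emph{rungs} $x_ty_t$, for $t\in[L]$ with $t\not\equiv0,1$.
\end{itemize}
Its \emph{routes} are the paths
\[
 R_j:=(x_0,\dots,x_{jP},y_{jP+1},\dots,y_L)\quad(0\le j<m),\qquad
 R_m:=(x_0,\dots,x_L).
\]
\end{definition}

\begin{definition}[labels, bins]\label{def:labels}
The vertex $x_0$ has no label.  For $t\in[L]$ the \emph{labels} are
\[
 c(x_t):=t,\qquad
 c(y_t):=\begin{cases}
  t+1&\text{if }t\equiv1,\\
  t+2&\text{if }t\equiv-2,\\
  t-1&\text{if }t\equiv-1,\ 0\text{ or }2,\\
  t+P&\text{otherwise.}
 \end{cases}
\]
Rungs have no label, and every other edge has the label of its deeper
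end.  The \emph{bins} are the pairwise disjoint sets
$K_j:=\{jP+3,\dots,jP+C+2\}$, for $0\le j<m$, each of size $C$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=1cm,font=\scriptsize]
\draw (0,1)--(14,1); \draw (1,0)--(14,0);
\foreach \t in {2,3,4,5,8,9,10,11,14} \draw[dashed] (\t,0)--(\t,1);
\draw (0,1)--(1,0); \draw (12,1)--(13,0);
\draw[line width=1.6pt] (0,1)--(6,1)--(7,0)--(14,0);
\fill (0,1) circle (2pt); \node[left] at (0,1) {$x_0$};
\foreach \t in {1,...,14} {
  \fill (\t,1) circle (2pt); \node[above=1pt] at (\t,1) {$\t$};}
\foreach \t/\lab in {1/2,2/1,3/9,4/6,5/4,6/5,7/8,8/7,9/15,10/12,11/10,12/11,13/14,14/13} {
  \fill (\t,0) circle (2pt); \node[below=1pt] at (\t,0) {$\lab$};}
\node[right] at (14,0) {$y_L$};
\end{tikzpicture}
\caption{The selector $S(3,1)$ and its vertex labels.  Rungs are dashed.
The bins are $\{3\}$, $\{9\}$ and $\{15\}$.  The thick route $R_1$
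carries every label except $9$.}
\end{figure}

\begin{lemma}[the routes]\label{lem:routes}
In $S(m,C)$:
\begin{enumerate}
\item[\rm(i)] the distance from $x_0$ to a vertex is its depth, and the
  geodesics from $x_0$ to $y_L$ are exactly $R_0,\dots,R_{m-1}$;
\item[\rm(ii)] the vertices of a route other than $x_0$ have distinct
  labels, and for $j<m$ the labels on $R_j$ form the set
  $[L+C]\setminus K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge changes the depth by at most one, and every vertex lies on
$R_0$ or $R_m$.  So the depth is the distance from $x_0$, and the
geodesics from $x_0$ are the paths on which the depth rises at every
step.  Such a path uses no rung and cannot leave the $y$-rail.  To end
at $y_L$ it takes exactly one of the $m$ switches.  This proves (i).

(2) Statement (ii) is clear for $R_m$.  Let $j<m$.  The depths up to
$jP$ contribute the labels $1,\dots,jP$.  On the depths above $jP$, the
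map $t\mapsto c(y_t)$
\begin{itemize}
\item permutes $\{iP+1,iP+2\}$, for $j\le i\le m-1$;
\item permutes $\{iP-2,iP-1,iP\}$, for $j<i\le m-1$;
\item sends $K_i$ bijectively onto $K_{i+1}$, for $j\le i\le m-2$.
\end{itemize}
As $K_{m-1}=\{L+1,\dots,L+C\}$, the images partition
$\{jP+1,\dots,L+C\}\setminus K_j$.
\end{proof}

\begin{definition}[good paths]\label{def:good}
A path of the selector is \emph{good} when its labelled edges have
distinct labels, and its labelled vertices other than its first vertex
have distinct labels.  It is \emph{good for $R_j$} when, in addition,
all these labels occur on $R_j$.
\end{definition}

\begin{lemma}[joining a route]\label{lem:join}
Let $0\le j\le m$, let $w$ be a vertex of depth $t$, and let $v$ be a
vertex of $R_j$ of depth $t'\ge t$.  Suppose that $(w,v)$ is neither
$(x_t,y_t)$ with $t\equiv0$ or $1$, nor $(y_t,x_t)$ with $t\equiv1$.
Then some path from $w$ to $v$ is good for $R_j$.
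\end{lemma}

\begin{proof}
(1) Write $r_s$ for the vertex of $R_j$ of depth $s$ and, for $s\ge1$,
$\bar r_s$ for the other vertex of that depth.  If $w=r_t$, follow
$R_j$.  Otherwise $w=\bar r_t$, and we begin the path as follows.
\[
\begin{array}{llll}
\text{case}&\text{beginning}&\text{vertex labels after }w&
 \text{edge labels}\\\hline
t\not\equiv0,1&(w,r_t)&c(r_t)&\text{none}\\
t\equiv1&(w,\bar r_{t+1},r_{t+1})&c(r_t),\ c(r_{t+1})&c(r_t)\\
t\equiv0,\ w=x_t&(w,r_{t+1})&c(r_{t+1})&c(r_{t+1})\\
t\equiv0,\ w=y_t&(w,y_{t-1},r_{t-1})&c(r_{t-2}),\ c(r_{t-1})&c(r_{t-1})
\end{array}
\]

(2) \emph{The entries of the table.}  The first line is a rung.  In the
second and third lines $t+1\le L$, since $L\equiv2$.  In the second,
$r_t$ and $r_{t+1}$ lie on one rail, so the beginning is a rail edge
followed by a rung; and $c(\bar r_{t+1})=c(r_t)$, because
$c(y_{t+1})=t=c(x_t)$ and $c(x_{t+1})=t+1=c(y_t)$.  In the third,
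$r_t=y_t$, so $r_{t+1}=y_{t+1}$ and the beginning is a switch.  In the
fourth, $t\ge P$ and $r_s=x_s$ for $s\le t$.  The beginning is a rail
edge followed by a rung, with $c(y_{t-1})=t-2$ and $c(y_t)=t-1$.

(3) In each line the beginning meets $R_j$ only in its last vertex
$r_s$, and $s\le t'$ by the hypothesis on $(w,v)$.  Each of its two
lists consists of labels of distinct vertices among $r_1,\dots,r_s$.
Continuing along $R_j$ to $v$ appends $c(r_{s+1}),\dots,c(r_{t'})$ to
both lists.  By Lemma~\ref{lem:routes}(ii), the path is good for $R_j$.
\end{proof}

\begin{corollary}[paths in the selector]\label{cor:good}
In $S(m,C)$:
\begin{enumerate}
\item[\rm(i)] for every vertex $w$ and every $0\le j<m$, some path from
  $w$ to $y_L$ is good for $R_j$;
\item[\rm(ii)] every two vertices are the ends of a good path.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem:join} with $v=y_L$; no exception arises,
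as $L\equiv2$.  For (ii), name the vertices $w,v$ so that $v$ is at
least as deep as $w$, with $w$ on the $y$-rail if the depths are equal.
The vertex $v$ lies on $R_0$ or $R_m$, so the lemma applies unless
$(w,v)=(y_t,x_t)$ with $t\equiv1$.  In that case $(y_t,x_{t-1},x_t)$ is
good: its edges have the labels $t+1$ and $t$, and its last two vertices
lie on $R_m$.
\end{proof}

\section{Packing instances and the graph \texorpdfstring{$G_I$}{G(I)}}
\label{sec:graph}

\begin{definition}[packing instances]\label{def:packing}
A \emph{packing instance} $I$ consists of integers $n,m\ge2$, a capacity
$B$ and sizes $a_1,\dots,a_n\in[B]$, all written in unary.  A
\emph{packing} is a map $\pi:[n]\to\{0,\dots,m-1\}$ such that
$\sum_{i:\pi(i)=j}a_i\le B$ for every $j$.
\end{definition}

\begin{definition}[the graph $G_I$]\label{def:graph}
For a packing instance $I$, put $C:=(4n+1)B$, let $P$ and $L$ be as in
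Section~\ref{sec:selector}, and put
\[
 h:=L+C+4n,\qquad s_i:=(4n+1)a_i,\qquad
 \ell_i:=C+4n-s_i-i-1\qquad(i\in[n]).
\]
Note that $\ell_i\ge3n-1\ge5$.  The \emph{body} of $G_I$ consists of
\begin{itemize}
\item the selector $S(m,C)$;
\item the \emph{spine}, a path $(z_0,z_1,\dots,z_n)$ with $z_0:=y_L$;
\item for each $i\in[n]$, the \emph{item gadget} $i$, made of two paths
  $(p^i_1,\dots,p^i_{\ell_i})$ and $(q^i_1,\dots,q^i_{\ell_i})$, the
  edges $p^i_tq^i_t$ for $t\in[\ell_i]$, the edge $z_ip^i_1$, and a path
  $(u^i_0,\dots,u^i_{s_i})$ with $u^i_0:=q^i_{\ell_i}$.  This last path
  is the \emph{leg} $i$, and $u^i_{s_i}$ is the \emph{tip} $i$.
\end{itemize}
Let $M$ be the number of vertices of the body.  The graph $G_I$ is the
body together with the \emph{tail}, a path $(o_0,\dots,o_M)$ with
$o_M:=x_0$.  Apart from the stated identifications, all these vertices
are distinct.  We put $D:=M+h$ and
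\[
 Q_i:=(z_0,\dots,z_i,\ p^i_1,\dots,p^i_{\ell_i},\ u^i_0,\dots,u^i_{s_i}).
\]
\end{definition}

\begin{lemma}[distances in $G_I$]\label{lem:dist}
Let $I$ be a packing instance.
\begin{enumerate}
\item[\rm(i)] The tip $i$ is at distance $D$ from $o_0$.  Every geodesic
  from $o_0$ to it starts with the tail, continues with one of
  $R_0,\dots,R_{m-1}$, and ends with the leg $i$.
\item[\rm(ii)] $\diam(G_I)=D$.
\item[\rm(iii)] $G_I$ has $O(n(n+m)B)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path from $z_0$ to the tip $i$ uses $i$ edges of the spine, the
edge $z_ip^i_1$, at least $\ell_i$ edges from $p^i_1$ to
$q^i_{\ell_i}$, and the leg.  So $Q_i$ is a geodesic, of length
$i+1+\ell_i+s_i=C+4n$.  A path from $o_0$ to the tip passes through the
cut vertices $x_0$ and $y_L$, and stays in the selector between them.
Now (i) follows from Lemma~\ref{lem:routes}(i).

(2) A vertex of the body lies in the selector, or on some $Q_i$, or is
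adjacent to an inner vertex $p^i_t$ of some $Q_i$.  So it is within
distance $h$ of $x_0$.  A geodesic from $x_0$ to a tip has $h+1$
vertices, all in the body, so $h<M$.  Hence all distances are at most
$M+h$, and (i) gives (ii).

(3) The selector has $O(mnB)$ vertices, each item gadget has $O(nB)$,
and the tail doubles the size of the body.  This gives (iii).
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{lemma}[colourings give packings]\label{lem:lower}
Let $I$ be a packing instance.  If $\rc(G_I)\le D$ or
$\rvc(G_I)\le D-1$, then $I$ has a packing.
\end{lemma}

\begin{proof}
(1) \emph{Edge colourings.}  Fix a colouring with at most $D$ colours
that joins all pairs by rainbow paths.  Every path between two tips
contains both legs.  As $n\ge2$, the edges of all the legs therefore
have pairwise distinct colours.

For each $i$ choose a rainbow path from $o_0$ to the tip $i$.  It has at
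most $D$ edges, so by Lemma~\ref{lem:dist}(i) it is a geodesic and
contains a route $R_{\pi(i)}$ with $\pi(i)<m$.  Let $j$ be a value of
$\pi$.  The tail and $R_j$ together carry $M+L$ distinct colours, and
none of them occurs on a leg $i$ with $\pi(i)=j$.  Hence
\begin{equation}\label{eq:load}
 \sum_{i:\pi(i)=j}s_i\ \le\ D-M-L\ =\ C+4n .
\end{equation}

(2) \emph{Vertex colourings.}  Fix a colouring with at most $D-1$
colours that joins all pairs by rainbow paths.  By the paths between
tips, the vertices $u^i_t$ with $i\in[n]$ and $0\le t<s_i$ have pairwise
distinct colours.  A rainbow path from $o_0$ to the tip $i$ has at most
$D-1$ inner vertices, so it is again a geodesic and contains a route
$R_{\pi(i)}$ with $\pi(i)<m$.  Its inner vertices include
$u^i_0,\dots,u^i_{s_i-1}$ and the $M+L$ vertices other than $o_0$ of the
tail and $R_{\pi(i)}$.  Counting colours as in (1) gives
\eqref{eq:load}.

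(3) In both cases \eqref{eq:load} reads
$(4n+1)\sum_{i:\pi(i)=j}a_i\le(4n+1)B+4n$.  The sum is an integer, so it
is at most $B$, and $\pi$ is a packing.
\end{proof}

\section{The colourings given by a packing}\label{sec:upper}

Until Theorem~\ref{thm:value}, fix a packing instance $I$ and a packing
$\pi$ of it.  Since $\sum_{i:\pi(i)=j}s_i\le C=|K_j|$, we can fix
pairwise disjoint sets $S_i\subseteq K_{\pi(i)}$ with $|S_i|=s_i$.

\begin{definition}[the labels of the body]\label{def:body}
Let $A:=\{\alpha_i,\beta_i,\gamma_i,\zeta_i:i\in[n]\}$ be a set of $4n$
new symbols, and $\Lambda:=[L+C]\cup A$, so that $|\Lambda|=h$.  Let
$\Omega$ be a set of $M$ further symbols.  The selector keeps its
labels.  For $i\in[n]$ put
\[
 c(z_i):=\zeta_i,\qquad c(p^i_1):=\gamma_i,\qquad c(q^i_1):=\alpha_i,
 \qquad c(q^i_t):=\beta_i\quad(2\le t\le\ell_i).
\]
Label $u^i_1,\dots,u^i_{s_i}$ bijectively by $S_i$, and label
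$p^i_2,\dots,p^i_{\ell_i}$ bijectively by
\[
 (K_{\pi(i)}\cup A)\setminus
 \bigl(S_i\cup\{\zeta_1,\dots,\zeta_i,\beta_i,\gamma_i\}\bigr),
\]
a set of size $C+4n-s_i-i-2=\ell_i-1$.
\end{definition}

\begin{definition}[descents, the tree $T$]\label{def:descent}
Let $W_i$ be the path $R_{\pi(i)}$ followed by $Q_i$.  A \emph{descent}
is an initial segment of a route or of some $W_i$, or the segment of
$W_i$ from $x_0$ to $p^i_t$ followed by $q^i_t$, where $t<\ell_i$.
Let $T$ be the union of the spine and the item gadgets, without the
edges $p^i_tp^i_{t+1}$.
\end{definition}

The graph $T$ is a tree.  Its vertices are $y_L$ and the vertices of the
body outside the selector.  Its leaves are $y_L$, the tips, and the
vertices $p^i_t$ with $t\ge2$.

\begin{lemma}[descents]\label{lem:descent}
Every vertex of the body is the last vertex of a descent.  The vertices
of a descent other than $x_0$ have distinct labels.
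\end{lemma}

\begin{proof}
The routes cover the selector, and the paths $Q_i$ cover the rest of the
body except the $q^i_t$ with $t<\ell_i$.  This gives the first claim.
For routes the second claim is Lemma~\ref{lem:routes}(ii).  The vertices
of $Q_i$ after $z_0$ carry each label of $K_{\pi(i)}\cup A$ once, and
$R_{\pi(i)}$ carries none of these.  So $W_i$ repeats no label.  The
label $\alpha_i$ of $q^i_1$ occurs on $W_i$ only after $p^i_1$, and the
label $\beta_i$ of the other $q^i_t$ only after $p^i_{\ell_i}$.  This
covers the remaining descents.
\end{proof}

\begin{lemma}[the edge colouring]\label{lem:edgecol}
If $I$ has a packing, then $\rc(G_I)\le D$.
\end{lemma}

\begin{proof}
(1) \emph{The colouring.}  We use the $D$ colours $\Lambda\cup\Omega$.
Colour the edges of the tail bijectively by $\Omega$.  Call the rungs of
the selector and the edges $q^i_tq^i_{t+1}$ \emph{free}.  There are at
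most $L+\sum_i\ell_i<M$ free edges; give them distinct colours of
$\Omega$.  Every other edge of the body receives the label of its end
farther from $x_0$.  Thus the labelled edges of the selector receive
their labels, and $p^i_tq^i_t$ receives $c(q^i_t)$.

(2) \emph{Pairs with a vertex in the tail.}  The tail is rainbow.  A
descent uses no free edge, and its edges carry the labels of its
vertices after $x_0$.  By Lemma~\ref{lem:descent}, a segment of the tail
followed by a descent is rainbow, and such paths join every vertex of
the tail to every vertex of the body.

(3) \emph{Pairs in the selector.}  A good path is rainbow, since the
rungs have distinct colours outside $\Lambda$.  Apply
Corollary~\ref{cor:good}(ii).

(4) \emph{Pairs in $T$.}  The edges of $T$ have distinct colours, except
that for each $i$ the edges $p^i_tq^i_t$ with $t\ge2$ share the colour
$\beta_i$.  These edges end at leaves of $T$.  So a path of $T$ is
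rainbow unless its ends are $p^i_t$ and $p^i_{t'}$ for one $i$.  Two
such vertices are joined by a segment of $W_i$, which is rainbow by (2).

(5) \emph{The remaining pairs.}  Let $w$ lie in the selector and $v$ in
the item gadget $i$; this includes $v=z_i$.  Go from $w$ to $y_L$ by a
path that is good for $R_{\pi(i)}$ (Corollary~\ref{cor:good}(i)), and
from $y_L$ to $v$ in $T$.  Both parts are rainbow, by (3) and (4).  The
edges that are not free have colours in $[L+C]\setminus K_{\pi(i)}$ in
the first part, and in $A\cup S_i$ in the second.  These sets are
disjoint, and the free edges have distinct colours in $\Omega$.  So the
whole path is rainbow.
\end{proof}

\begin{lemma}[the vertex colouring]\label{lem:vertexcol}
If $I$ has a packing, then $\rvc(G_I)\le D-1$.
\end{lemma}

\begin{proof}
(1) \emph{The colouring.}  We use the $D-1$ colours
$(\Lambda\setminus\{\alpha_1\})\cup\Omega$.  Colour $o_1,\dots,o_M=x_0$
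bijectively by $\Omega$, and $o_0$ arbitrarily.  Call the vertices
$q^i_t$ with $t<\ell_i$ \emph{free}.  There are fewer than $M$ of them;
give them distinct colours of $\Omega$, other than that of $x_0$.  For
each $i$, exactly one of $p^i_2,\dots,p^i_{\ell_i}$ has the label
$\alpha_1$; colour it with the label of the tip $i$.  Every other vertex
receives its own label.

(2) \emph{Pairs with a vertex in the tail.}  No inner vertex of a
descent is free or is a tip.  As $W_i$ repeats no label, the label of
the tip $i$ is the label of no other vertex of $W_i$.  So, by
Lemma~\ref{lem:descent}, the inner vertices of a descent have distinct
colours, all in $\Lambda$.  Hence the tail, and any segment of it
followed by a descent, is rainbow.

(3) \emph{Pairs in the selector.}  A good path is rainbow, since the
only unlabelled vertex $x_0$ has its colour in $\Omega$.  Apply
Corollary~\ref{cor:good}(ii).

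(4) \emph{Pairs in $T$.}  The vertices of $T$ that are not leaves are,
for $i\in[n]$, the vertices $z_i$, $p^i_1$ and $q^i_{\ell_i}$, with the
colours $\zeta_i$, $\gamma_i$ and $\beta_i$; the vertices
$u^i_1,\dots,u^i_{s_i-1}$, with distinct colours of $S_i$; and the free
vertices.  No two of them have the same colour, so every path of $T$ is
rainbow.

(5) \emph{The remaining pairs.}  Take the path of step (5) in the proof
of Lemma~\ref{lem:edgecol}.  Its inner vertices in the selector have
distinct colours, each lying in $[L+C]\setminus K_{\pi(i)}$ or equal to
the colour of $x_0$.  Its other inner vertices have distinct colours,
each lying in $A\cup S_i$ or equal to the colour of a free vertex.  So
the path is rainbow.
\end{proof}

\begin{theorem}[the values of $\rc(G_I)$ and $\rvc(G_I)$]\label{thm:value}
For every packing instance $I$ the following are equivalent: $I$ has a
packing; $\rc(G_I)=\diam(G_I)$; $\rvc(G_I)=\diam(G_I)-1$.
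\end{theorem}

\begin{proof}
The diameter is $D$ by Lemma~\ref{lem:dist}(ii).  A packing gives both
equalities, by Lemmas~\ref{lem:edgecol} and~\ref{lem:vertexcol} and
\eqref{eq:diam}.  Either equality gives a packing, by
Lemma~\ref{lem:lower}.
\end{proof}

\section{The links}\label{sec:links}

We turn to the strong variants.  The notation of
Sections~\ref{sec:selector} to~\ref{sec:upper} is not used in this
section or the next.

\begin{definition}[marked graphs]\label{def:marked}
A \emph{marked graph} $(H,\Sigma)$ is a connected bipartite graph $H$
with a nonempty set $\Sigma$ of edges.  We write $\chi(H,\Sigma)$ for
the least number of classes in a partition of $\Sigma$ into sets of
pairwise opposite edges (Definition~\ref{def:opposite}).
\end{definition}

\begin{definition}[links]\label{def:links}
A \emph{link} has type $\E$ or $\V$, and is \emph{marked} or
\emph{plain}.  It consists of a path $(v_0,\dots,v_\lambda)$, whose ends
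are its \emph{terminals}, with the following additions.
\begin{itemize}
\item \emph{Type $\E$}, with $\lambda:=3$ and $\delta:=1$.  Both links
  have a vertex $w$ adjacent to $v_0,v_1$ and a vertex $w'$ adjacent to
  $v_2,v_3$.  The plain link also has a vertex $v_2'$ adjacent to
  $v_1,v_3$ and a vertex $w''$ adjacent to $v_2',v_3$.  The
  \emph{anchors} are $v_0,v_3,w,w'$ and, if present, $w''$.  The marked
  link has the edge $v_1v_2$ as its \emph{centre}, and $v_1,v_2$ as its
  \emph{flanks}.
\item \emph{Type $\V$}, with $\lambda:=10$ and $\delta:=2$.  The marked
  link has the additional paths $(v_2,v_3',v_4',v_5)$ and
  $(v_5,v_6',v_7',v_8)$.  The plain link has instead the additional path
  $(v_0,v_1',\dots,v_6',v_7)$.  The \emph{anchors} are the vertices
  whose index is not $4$, $5$ or $6$.  The marked link has the vertex
  $v_5$ as its \emph{centre}, and $v_4,v_6$ as its \emph{flanks}.
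\end{itemize}
A plain link has no centre.  A path \emph{uses} an edge when it contains
it, and \emph{uses} a vertex when it has it as an inner vertex.
\end{definition}

\begin{lemma}[inside a link]\label{lem:link}
With distances taken in a link, the following hold.
\begin{enumerate}
\item[\rm(i)] $d(v_0,v_\lambda)=\lambda$, and
  $|d(x,v_0)-d(x,v_\lambda)|>\delta$ for every anchor $x$.
\item[\rm(ii)] Deleting the centre of a marked link leaves two
  components, its \emph{sides}, each with one terminal and one flank.  A
  flank is at distance $(\lambda-\delta)/2$ from the terminal of its
  side and $(\lambda+\delta)/2$ from the other terminal.
\item[\rm(iii)] In type $\E$, every edge other than a centre has a
  \emph{partner}: an anchor at equal distance from its two ends.
\item[\rm(iv)] In type $\V$, every vertex $z$ that is neither an anchor
  nor a centre has a \emph{partner}: an anchor $x$, not a terminal, such
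  that all neighbours of $z$ are closer to $x$ than $z$ is.  Distinct
  vertices have distinct partners.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vertex $v_i$ or $v_i'$ is at the distances $i$ and $\lambda-i$
from $v_0$ and $v_\lambda$.  For $w$ these distances are $1$ and $3$,
and for $w'$ and $w''$ they are $3$ and $1$.  This gives (i) and the
distances in (ii); the two sides are read off
Definition~\ref{def:links}.

(2) For (iii) we fix the following partners.  The last two columns, and
the edges at $w''$, concern the plain link only.
\[
\begin{array}{l|cccccc}
\text{edges}&v_0v_1&v_2v_3&wv_1,\ w'v_3,\ w''v_3&
 v_0w,\ v_2w',\ v_2'w''&v_1v_2'&v_1v_2,\ v_2'v_3\\\hline
\text{partner}&w&w'&v_0&v_3&w'&w''\\
\text{distance}&1&1&1,\ 3,\ 3&3,\ 1,\ 1&2&2,\ 1
\end{array}
\]

(3) In (iv), $z$ has degree two and lies on an even cycle that is a
block of the link.  Take for $x$ the antipode of $z$ on this cycle.  In
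the marked link the antipodes of $v_4,v_4',v_6,v_6'$ are
$v_3',v_3,v_7',v_7$.  In the plain link those of $v_i$ and $v_i'$, for
$i\in\{4,5,6\}$, are $v_{7-i}'$ and $v_{7-i}$.  They are distinct
anchors and are not terminals.
\end{proof}

\begin{definition}[the graphs $G^\E$ and $G^\V$]\label{def:GEV}
Let $(H,\Sigma)$ be a marked graph, and fix a type.  Form a graph
$\Gamma$ by replacing each edge $e$ of $H$ by a link of that type, the
\emph{link of $e$}, whose terminals are the ends of $e$ in either order.
The link is marked if $e\in\Sigma$ and plain otherwise.
\begin{itemize}
\item In type $\E$, for each edge of $\Gamma$ that is not a centre,
  attach a new leaf to its partner.  The result is $G^\E(H,\Sigma)$.
  Its \emph{pendant elements} are the edges at the new leaves.
\item In type $\V$, attach one new leaf to each vertex of $\Gamma$ that
  is an anchor.  The result is $G^\V(H,\Sigma)$.  Its \emph{pendant
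  elements} are the anchors.
\end{itemize}
We write $N^\E$ and $N^\V$ for the numbers of pendant elements.
\end{definition}

The new leaves lie on no path between two vertices of $\Gamma$, so we
compute distances in $\Gamma$.  The next three lemmas hold for every
marked graph and both types.

\begin{lemma}[distances in $\Gamma$]\label{lem:gamma}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $d(a,b)=\lambda\,d_H(a,b)$ for $a,b\in V(H)$, and a
  geodesic with both ends in a link stays in that link.
\item[\rm(ii)] Let $e=ab$, $e'=a'b'$ and $r=d_H(a,a')$ be as in
  Definition~\ref{def:opposite}, and let $x$ lie in the link of $e'$.
  If the edges are collinear, then $d(x,b)=d(x,a)+\lambda$.  If they are
  opposite, then
  \[
   d(x,a)=\lambda r+d(x,a'),\qquad d(x,b)=\lambda r+d(x,b').
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path of $\Gamma$ between two vertices of $H$ follows a path of $H$
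and crosses each of its links from terminal to terminal.  The shortest
crossing has $\lambda$ edges, which gives the formula in (i).  A path
that leaves a link and returns to it joins the two terminals through at
least two other links.  This takes more than $\lambda$ edges, so the
path is not a geodesic.

(2) For $z\in V(H)$, every path from $x$ to $z$ contains $a'$ or $b'$,
so
\[
 d(x,z)=\min\bigl(d(x,a')+\lambda\,d_H(a',z),\
                  d(x,b')+\lambda\,d_H(b',z)\bigr).
\]
Insert the distances of Lemma~\ref{lem:four}.  In the collinear case
both terms grow by $\lambda$ from $z=a$ to $z=b$.  In the opposite case,
$|d(x,a')-d(x,b')|\le\lambda$ shows that the minimum is the first term
for $z=a$ and the second for $z=b$.
\end{proof}

\begin{lemma}[forcing a centre]\label{lem:force}
Let $e\in\Sigma$.
\begin{enumerate}
\item[\rm(i)] For every anchor $x$ of $\Gamma$, the link of $e$ has a
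  flank $f$ such that every geodesic from $x$ to $f$ uses the centre of
  this link.
\item[\rm(ii)] If $e'\in\Sigma$ is collinear with $e$, there are two
  vertices between which every geodesic uses the centres of both links.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) \emph{A criterion.}  Let $e=ab$, let $x$ lie in the link of another
edge, and suppose that $d(x,b)>d(x,a)+\delta$.  Let $f$ be the flank on
the side of $b$.  A path from $x$ to $f$ that does not use the centre
must contain $b$.  By Lemma~\ref{lem:link}(ii), its length is at least
\[
 d(x,b)+\frac{\lambda-\delta}2\ >\ d(x,a)+\frac{\lambda+\delta}2
 \ \ge\ d(x,f).
\]
So every geodesic from $x$ to $f$ uses the centre.

(2) We prove (i).  If $x$ lies in the link of $e$, take the flank on the
other side; geodesics to it stay in the link, by
Lemma~\ref{lem:gamma}(i), and so use the centre.  Otherwise $x$ is an
anchor of the link of an edge $a'b'\ne e$.  By
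Lemma~\ref{lem:gamma}(ii), $|d(x,b)-d(x,a)|$ equals $\lambda$ or
$|d(x,b')-d(x,a')|$.  Both exceed $\delta$, by Lemma~\ref{lem:link}(i).
So (1) applies, after exchanging $a$ and $b$ if necessary.

(3) We prove (ii).  Let $b,b'$ be the far ends of $e,e'$, and $f,f'$ the
flanks on their sides.  By Lemma~\ref{lem:gamma}(ii) and
$\lambda>\delta$, step (1) applies to $e$ with $x=f'$, and to $e'$ with
$x=f$.  So every geodesic between $f$ and $f'$ uses both centres.
\end{proof}

\begin{lemma}[opposite centres]\label{lem:oppcentres}
If $e,e'\in\Sigma$ are opposite, no geodesic uses the centres of both
their links.
\end{lemma}

\begin{proof}
Name the ends as in Lemma~\ref{lem:gamma}(ii).  A path from the link of
$e'$ enters the link of $e$ at $a$ or at $b$.

(1) \emph{Type $\E$.}  Let $f$ be the flank of the link of $e$ at
distance $i\in\{1,2\}$ from $a$, and $f'$ that of the link of $e'$ at
distance $j\in\{1,2\}$ from $a'$.  By Lemma~\ref{lem:gamma}(ii),
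\[
 d(f,f')=3r+\min(i+j,\ 6-i-j)\in\{3r+2,\ 3r+3\}.
\]
The flanks are the ends of the centres.  If a geodesic used both
centres, two of these four distances would differ by two.

(2) \emph{Type $\V$.}  Let $z,z'$ be the centres.  By
Lemma~\ref{lem:gamma}(ii), $d(z',a)=d(z',b)=10r+5$.  So
$d(z',z)=10r+10$, while the four neighbours of $z$ are at distance
$10r+9$ from $z'$.  A geodesic using $z'$ and $z$ would contain a
neighbour of $z$ farther from $z'$ than $z$.
\end{proof}

\begin{theorem}[the values of the strong numbers]\label{thm:links}
For every marked graph $(H,\Sigma)$, with $G^\E=G^\E(H,\Sigma)$ and
$G^\V=G^\V(H,\Sigma)$,
\[
 \src(G^\E)=\vsrc(G^\E)=N^\E+\chi(H,\Sigma),\qquad
 \srvc(G^\V)=N^\V+\chi(H,\Sigma).
\]
\end{theorem}

\begin{proof}
(1) \emph{Lower bounds.}  Take an edge colouring of $G^\E$, or a vertex
colouring of $G^\V$, that joins all pairs by rainbow geodesics.  The new
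leaves correspond bijectively to the pendant elements, and a path
between two of them uses both their pendant elements.  So the pendant
elements have distinct colours.  Consider a leaf attached to an anchor
$x$, and a centre.  For the flank $f$ of Lemma~\ref{lem:force}(i), every
geodesic from the leaf to $f$ uses both the pendant element of the leaf
and the centre.  So no centre has the colour of a pendant element.  By
Lemma~\ref{lem:force}(ii), centres of one colour belong to pairwise
opposite edges of $\Sigma$.  The centres therefore need
$\chi(H,\Sigma)$ further colours.  As $\src\le\vsrc$, this gives all
three lower bounds.

(2) \emph{Upper bounds.}  Give each pendant element its own colour.
Take an optimal partition of $\Sigma$, and give the centres of each
class one further colour.  By Lemma~\ref{lem:oppcentres}, no geodesic
uses two centres of one colour.

In type $\E$, give each remaining edge $g$ the colour of the pendant
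edge that was attached for $g$ at its partner $x$.  A geodesic using
this pendant edge starts at its leaf, and from $x$ onwards the distance
from $x$ rises at every step.  So it does not use $g$, by
Lemma~\ref{lem:link}(iii).

In type $\V$, give each remaining vertex $z$ of $\Gamma$ the colour of
its partner $x$, and give the leaves any colours already in use.  By
Lemma~\ref{lem:link}(iv), no third vertex of $\Gamma$ has the colour of
$x$.  No neighbour of $z$ is farther from $x$ than $z$, so no geodesic
uses both $x$ and $z$.

In both types every geodesic is rainbow.
\end{proof}

\section{Set systems and the graph \texorpdfstring{$H_\F$}{H(F)}}
\label{sec:cover}

\begin{definition}[set systems]\label{def:system}
A \emph{set system} $\F$ is a list $F_1,\dots,F_m$ of nonempty sets
whose union is $[n]$, where $n\ge1$.  We write $\|\F\|:=\sum_j|F_j|$,
and $\tau(\F)$ for the least number of these sets that cover $[n]$.
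\end{definition}

\begin{definition}[the marked graph of a set system]\label{def:HF}
We build a rooted tree in which every vertex $x$ has a \emph{height}
$\eta(x)$, one less than that of its parent.  A \emph{branch} is a
descending path whose vertices after the first are new.  The tree has
\begin{itemize}
\item a root $\rho$ of height $2n+2$, and the \emph{element branch} from
  $\rho$ down to height $0$;
\item for each $j\in[m]$, a child $\sigma_j$ of $\rho$, of height
  $2n+1$;
\item for each $j\in[m]$ and $u\in F_j$, a branch from $\sigma_j$ to a
  vertex $\varphi_{j,u}$ of height $n+u$, and a \emph{left} and a
  \emph{right} branch from $\varphi_{j,u}$ down to height $0$.
\end{itemize}
The graph $H_\F$ is obtained by identifying all vertices of height $0$
into one vertex, the \emph{sink}.  The height of an edge is that of its
upper end.  The set $\Sigma_\F$ consists of the following edges:
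\begin{itemize}
\item $g_u$, of height $2n+3-u$ on the element branch, for $u\in[n]$;
\item $f_{j,u}$, of height $u$ on the left branch of $\varphi_{j,u}$,
  and $e_{j,u}$, of height $n+1$ on its right branch, for $j\in[m]$ and
  $u\in F_j$.
\end{itemize}
\end{definition}

As $n+u\ge2$, the identification creates no parallel edges.  The parity
of the height is a bipartition, so $(H_\F,\Sigma_\F)$ is a marked graph.

\begin{lemma}[opposite edges of $H_\F$]\label{lem:heights}
The pairs of opposite edges in $\Sigma_\F$ are exactly
\[
 \{g_u,f_{j,u}\},\qquad \{f_{j,u},e_{j,u}\},\qquad \{e_{j,u},e_{j,v}\},
\]
where $j\in[m]$, $u\in F_j$ and, in the last pair,
$v\in F_j\setminus\{u\}$.
\end{lemma}

\begin{proof}
(1) \emph{Distances.}  A path from $x$ to $y$ that contains the sink has
at least $\eta(x)+\eta(y)$ edges, and one that does not is a path of the
tree.  Every vertex has a descending path to the sink.  So $d(x,y)$ is
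the smaller of $\eta(x)+\eta(y)$ and the distance in the tree.

(2) \emph{A criterion.}  Two edges on one descending path are collinear,
since that path is a geodesic.  Take any other two edges, of heights $t$
and $t'$, and let the tree paths from $\rho$ through them part at a
vertex of height $k$.  For an end $x$ of the first edge and an end $y$
of the second, put $s:=\eta(x)+\eta(y)$.  By (1),
\[
 d(x,y)=\min(s,\ 2k-s)=k-|k-s| .
\]
The values of $s$ are $t+t'-2$, $t+t'-1$ and $t+t'$.  Two of the
resulting distances differ by two unless the middle value is $k$.  So
the edges are opposite if and only if $t+t'=k+1$.

(3) \emph{The marked edges.}  The edges $g_u$ lie on one descending
path.  All other pairs appear in the following table.
\[
\begin{array}{llll}
\text{pair}&k+1&t+t'&\text{opposite}\\\hline
g_u,\ f_{j,v}&2n+3&2n+3-u+v&\text{iff }u=v\\
g_u,\ e_{j,v}&2n+3&3n+4-u\ge2n+4&\text{no}\\
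\text{below }\sigma_j\text{ and }\sigma_{j'},\ j\ne j'&2n+3&
 \le2n+2&\text{no}\\
e_{j,u},\ e_{j,v}\ \ (u\ne v)&2n+2&2n+2&\text{yes}\\
f_{j,u}\text{ with }f_{j,v}\text{ or }e_{j,v}\ \ (u\ne v)&2n+2&
 \le2n+1&\text{no}\\
f_{j,u},\ e_{j,u}&n+u+1&n+u+1&\text{yes}
\end{array}
\]
This is the stated list.
\end{proof}

\begin{lemma}[partitions and covers]\label{lem:cover}
For every set system $\F$, $\chi(H_\F,\Sigma_\F)=\|\F\|+\tau(\F)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:heights} throughout.

(1) \emph{Upper bound.}  Let the sets $F_j$ with $j\in J$ form a least
cover.  Start one class with each edge $f_{j,u}$.  For $j\notin J$, add
$e_{j,u}$ to the class of $f_{j,u}$.  For $j\in J$, form a new class
$\{e_{j,u}:u\in F_j\}$.  For each $u\in[n]$, choose $j\in J$ with
$u\in F_j$ and add $g_u$ to the class of $f_{j,u}$.  This partitions
$\Sigma_\F$ into $\|\F\|+|J|$ sets of pairwise opposite edges.

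(2) \emph{Lower bound.}  Take any such partition.  No two edges
$f_{j,u}$ are opposite, so they lie in $\|\F\|$ distinct classes; call
the other classes \emph{extra}.  An extra class is either $\{g_u\}$ for
some $u$, or a subset of $\{e_{j,u}:u\in F_j\}$ for some $j$.  Assign to
it a set of $\F$ containing $u$ in the first case, and $F_j$ in the
second.  We claim that the assigned sets cover every $u\in[n]$.  This is
clear if $g_u$ lies in an extra class.  Otherwise $g_u$ shares its class
with some $f_{j,u}$.  The edge $e_{j,u}$ is not in this class, since it
is not opposite to $g_u$.  It is opposite to no $f_{j',u'}$ other than
$f_{j,u}$, so it lies in an extra class, whose set $F_j$ contains $u$.
Hence there are at least $\tau(\F)$ extra classes.
\end{proof}

From now on, $G^\E_\F$ and $G^\V_\F$ denote the graphs of
Definition~\ref{def:GEV} for $(H_\F,\Sigma_\F)$.

\section{Treewidth}\label{sec:tw}

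\begin{theorem}[outerplanarity and treewidth]\label{thm:tw}
Let $I$ be a packing instance and $\F$ a set system.
\begin{enumerate}
\item[\rm(i)] $G_I$ is outerplanar and has maximum degree three.
\item[\rm(ii)] $G^\E_\F$ and $G^\V_\F$ have treewidth at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) \emph{Outerplanarity.}  The blocks of $G_I$ are single edges, the
selector, and the ladders on the vertices $p^i_t,q^i_t$.  Draw $x_t$ at
$(t,1)$ and $y_t$ at $(t,0)$, with straight edges.  No two edges cross,
and all vertices lie on the outer face.  The ladders are drawn in the
same way.  A graph whose blocks are outerplanar is outerplanar.

(2) \emph{Degrees.}  The switches and rungs of the selector form a
matching, so a vertex of the selector has at most three neighbours in
it.  The vertices $x_0$ and $y_L$ have two there and one outside.  In a
ladder only the corners $p^i_1$ and $q^i_{\ell_i}$ have a neighbour
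outside, one each.  The vertices $z_1,\dots,z_n$ have degree at most
three, and all remaining vertices at most two.  This proves (i).

(3) \emph{The graph $H_\F$.}  Deleting the sink leaves a tree.  Adding
the sink to every bag of a decomposition of this tree of width one shows
that $H_\F$ has treewidth at most two.

(4) \emph{The links.}  To \emph{eliminate} a vertex of degree at most
two is to delete it and make its neighbours adjacent.  If the result has
treewidth at most two, so has the original graph: join a new bag,
holding the vertex and its neighbours, to a bag that holds the
neighbours.  In $G^\E_\F$ or $G^\V_\F$, first eliminate the leaves.  In
each link of type $\E$, eliminate those of $w,w',w'',v_2',v_2,v_1$ that
are present, in this order.  In each link of type $\V$, eliminate the
non-terminal vertices that have degree two in the link; what remains of
the link is a path, whose inner vertices are eliminated next.  We arrive
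at $H_\F$, so (3) gives (ii).
\end{proof}

\section{Pathwidth}\label{sec:pw}

\begin{theorem}[pathwidth]\label{thm:pw}
For every packing instance $I$, the graph $G_I$ has pathwidth at most
three.  For every set system $\F$, the graphs $G^\E_\F$ and $G^\V_\F$
have pathwidth at most ten.
\end{theorem}

\begin{proof}
In each list of bags below, every edge lies in a bag and the bags
containing a given vertex are consecutive.

(1) \emph{The graph $G_I$.}  List $\{o_{t-1},o_t\}$ for $t=1,\dots,M$,
and then $\{x_{t-1},x_t,y_{t-1},y_t\}$ for $t=1,\dots,L$, omitting
$y_0$.  Then, for $i=1,\dots,n$, list $\{z_{i-1},z_i\}$; next
\[
 \{z_i,p^i_t,q^i_t,p^i_{t+1}\},\quad\{z_i,q^i_t,p^i_{t+1},q^i_{t+1}\}
 \qquad(t=1,\dots,\ell_i-1);
\]
and last $\{z_i,u^i_{t-1},u^i_t\}$ for $t=1,\dots,s_i$.  The bags have
at most four vertices.

(2) \emph{The graph $H_\F$.}  List its edges, each branch from top to
bottom: first the element branch, and then, for each $j$, the edge
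$\rho\sigma_j$ followed by the three branches at $\varphi_{j,u}$ for
each $u\in F_j$ in turn.  The bag of an edge holds its ends, $\rho$ and
the sink.  For an edge on one of the three branches at $\varphi_{j,u}$,
it also holds $\sigma_j$ and $\varphi_{j,u}$.  The bags have at most six
vertices.

(3) \emph{The links and the leaves.}  Replace the bag of each edge by a
run of copies, and add the non-terminal vertices of its link as follows.
In type $\E$ take three copies, and add those present among
$\{w,v_1\}$, $\{v_1,v_2,v_2'\}$ and $\{v_2,v_2',w',w''\}$,
respectively.  In type $\V$ take ten copies, and add to the $i$-th the
vertices of index $i-1$ or $i$.  This decomposes $\Gamma$ with bags of
at most ten vertices.  Finally, for each leaf, duplicate one of these
bags that holds its neighbour and add the leaf to the duplicate.  The
bags have at most eleven vertices.
\end{proof}

\section{The main theorem}\label{sec:main}

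We use two classical results.  First, deciding whether a packing
instance has a packing is NP-complete.  Indeed, \textsc{3-Partition} is
the case $n=3m$, $\sum_ia_i=mB$ and $B/4<a_i<B/2$, and it is NP-complete
with its numbers in unary \cite[Problem SP15]{GJ}.  Second,
\textsc{Set Cover}, which asks whether $\tau(\F)\le k$ for a given set
system $\F$ and integer $k$, is NP-complete \cite{Karp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) \emph{Membership in NP.}  For $\rc$, $\src$, $\rvc$ and $\srvc$, a
certificate is a colouring together with a rainbow path, or a rainbow
geodesic, for every pair of vertices.  For $\vsrc$ the colouring alone
suffices.  Two edges lie on a common geodesic exactly when they can be
written $ab$ and $a'b'$ with $d(b,b')=d(a,a')+2$, and one checks that
all such pairs have distinct colours.

(2) \emph{Part (i).}  Given a packing instance $I$, we build $G_I$; this
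takes polynomial time, by Lemma~\ref{lem:dist}(iii).  By
Theorems~\ref{thm:tw} and~\ref{thm:pw}, the graph is outerplanar, of
maximum degree three and of pathwidth at most three.  By
Theorem~\ref{thm:value} and \eqref{eq:diam}, each of the inequalities
$\rc(G_I)\le\diam(G_I)$ and $\rvc(G_I)\le\diam(G_I)-1$ holds if and only
if $I$ has a packing.

(3) \emph{Part (ii).}  Given a set system $\F$ and an integer $k$, we
build $G^\E_\F$ and $G^\V_\F$, which have $O(n\|\F\|)$ vertices, and
count their pendant elements.  By Theorems~\ref{thm:tw}
and~\ref{thm:pw}, both graphs have treewidth at most two and pathwidth
at most ten.  By Theorem~\ref{thm:links} and Lemma~\ref{lem:cover},
\[
\begin{aligned}
 \src(G^\E_\F)=\vsrc(G^\E_\F)&=N^\E+\|\F\|+\tau(\F),\\
 \srvc(G^\V_\F)&=N^\V+\|\F\|+\tau(\F).
\end{aligned}
\]
So the instances $(G^\E_\F,\ N^\E+\|\F\|+k)$ and
$(G^\V_\F,\ N^\V+\|\F\|+k)$ are positive if and only if
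$\tau(\F)\le k$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Benoit}
T.~Benoit.
Metric Dimension is NP-complete on graphs of treewidth two.
arXiv:2610.21133, 2026.

\bibitem{Bodlaender}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoret. Comput. Sci.} 209:1--45, 1998.

\bibitem{CFMY}
S.~Chakraborty, E.~Fischer, A.~Matsliah and R.~Yuster.
Hardness and algorithms for rainbow connection.
\emph{J. Comb. Optim.} 21:330--347, 2011.

\bibitem{CDIL}
L.~S. Chandran, A.~Das, D.~Issac and E.~J. van Leeuwen.
Algorithms and bounds for very strong rainbow coloring.
In \emph{LATIN 2018}. arXiv:1703.00236.

\bibitem{CJMZ}
G.~Chartrand, G.~L. Johns, K.~A. McKeon and P.~Zhang.
Rainbow connection in graphs.
\emph{Math. Bohem.} 133:85--98, 2008.

\bibitem{CLS}
L.~Chen, X.~Li and Y.~Shi.
The complexity of determining the rainbow vertex-connection of graphs.
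arXiv:1101.3126, 2011.

\bibitem{Djokovic}
D.~\v{Z}. Djokovi\'c.
Distance-preserving subgraphs of hypercubes.
\emph{J. Combin. Theory Ser. B} 14:263--267, 1973.

\bibitem{EGL}
E.~Eiben, R.~Ganian and J.~Lauri.
On the complexity of rainbow coloring problems.
\emph{Discrete Appl. Math.} 246:38--48, 2018. arXiv:1510.03614.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem{HILLL}
P.~Heggernes, D.~Issac, J.~Lauri, P.~T. Lima and E.~J. van Leeuwen.
Rainbow vertex coloring bipartite graphs and chordal graphs.
In \emph{MFCS 2018}, LIPIcs 117, article 83.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, 85--103. Plenum, 1972.

\bibitem{KL}
M.~Keranen and J.~Lauri.
Computing minimum rainbow and strong rainbow colorings of block graphs.
\emph{Discrete Math. Theor. Comput. Sci.} 20(1), article 22, 2018.

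\bibitem{KY}
M.~Krivelevich and R.~Yuster.
The rainbow connection of a graph is (at most) reciprocal to its minimum
degree. \emph{J. Graph Theory} 63:185--191, 2010.

\bibitem{Lauri}
J.~Lauri.
\emph{Chasing the Rainbow Connection: Hardness, Algorithms, and Bounds}.
Doctoral thesis, Tampere University of Technology, 2016.

\bibitem{LMS}
X.~Li, Y.~Mao and Y.~Shi.
The strong rainbow vertex-connection of graphs.
\emph{Util. Math.} 93:213--223, 2014.

\bibitem{LLW}
P.~T. Lima, E.~J. van Leeuwen and M.~van der Wegen.
Algorithms for the rainbow vertex coloring problem on graph classes.
\emph{Theoret. Comput. Sci.} 887:122--142, 2021.

\bibitem{SMH}
L.~A. Smith, D.~T. Mildebrath and I.~V. Hicks.
A polynomial time algorithm for computing the strong rainbow connection
numbers of odd cacti. arXiv:1912.11906, 2019.

\bibitem{UAISZ}
K.~Uchizawa, T.~Aoki, T.~Ito, A.~Suzuki and X.~Zhou.
On the rainbow connectivity of graphs: complexity and FPT algorithms.
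\emph{Algorithmica} 67:161--179, 2013.

\bibitem{Winkler}
P.~M. Winkler.
Isometric embedding in products of complete graphs.
\emph{Discrete Appl. Math.} 7:221--225, 1984.

\end{thebibliography}
\end{document}
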